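\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\essinf}{ess\,inf}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
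\allowdisplaybreaks

\begin{document}

\title[Function spaces for nonstationary Stokes equations]{The exact class of weights and function spaces for nonstationary Stokes equations with variable viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Banach function spaces on $(0,T)\times\R^d$ in which the Stokes equations, in divergence or nondivergence form, have maximal regularity. The viscosity is a tensor that is measurable in time and has vanishing mean oscillation in space. The answer does not depend on the tensor: a backward maximal operator over flat boxes must be bounded on the space, and the forward one on its associate space. For weighted Lebesgue spaces this is a single condition of Muckenhoupt type. We also prove pressure-free interior derivative estimates in all these spaces.
\end{abstract}

\maketitle

\section{Introduction}

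We consider the nonstationary Stokes equations in nondivergence form,
\begin{equation}\label{eq:nd}
\partial_tu-A^{ij}(t,x)D_{ij}u+\nabla p=F,\qquad \Div u=g,
\end{equation}
and in divergence form,
\begin{equation}\label{eq:dv}
\partial_tu-D_i(A^{ij}(t,x)D_ju)+\nabla p=D_iF^i,\qquad \Div u=g,
\end{equation}
in $\R^d_T=(0,T)\times\R^d$, where $d\ge2$ and $0<T<\infty$. Repeated indices are summed. Each $A^{ij}$ is a measurable real $d\times d$ matrix function on $\R^{d+1}$, and for some $\nu\in(0,1)$,
\begin{equation}\label{eq:ell}
|A^{ij}|\le\nu^{-1},\qquad \xi_i\xi_j\,\eta\cdot A^{ij}\eta\ge\nu|\xi|^2|\eta|^2\quad\text{for }\xi,\eta\in\R^d\text{ with }\xi\cdot\eta=0 .
\end{equation}
This includes scalar coefficients $A^{ij}=a^{ij}I$ and the operator $\Div(\mu(\nabla u+\nabla u^{\top}))$.

For constant viscosity, estimates in mixed norms go back to Giga--Sohr \cite{GS}, and weighted ones to Fr\"ohlich \cite{Fr}. Solonnikov \cite{So} and Bothe--Pr\"uss \cite{BP} treated variable tensors that are continuous. For scalar coefficients in Krylov's class $\mathrm{VMO}_x$ \cite{Kr07}, which requires no regularity in time, Dong--Phan \cite{DP} proved interior a priori estimates and Dong--Kim--Phan \cite{DKP} proved boundary estimates. See \cite{DLW} for coefficients that are H\"older continuous in $x$.

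The closest earlier work is that of Dong--Kwon \cite{DKw}. For scalar coefficients with small mean oscillation in $x$, they solved \eqref{eq:nd} and \eqref{eq:dv} in the mixed norm spaces $L_{s,q,w}$ with
\[
w=w_1(x)w_2(t),\qquad w_1\in A_q(\R^d),\quad w_2\in A_s(\R),
\]
and they deduced unweighted interior regularity. Their proof rests on the vorticity equation, and they note that it does not reach general tensors \cite[Remark 4.2]{DKw}. For parabolic equations one can use every weight $w(t,x)$ in the parabolic Muckenhoupt class \cite{DK}. This raises the question of which weights, and more generally which norms, are allowed for the Stokes equations.

We answer this question for all Banach function spaces $X$ on $\R^d_T$. Call a box $I\times C$ \emph{flat} if the length of the time interval $I$ is at most the square of the side of the cube $C$. Let $\cM^-$ and $\cM^+$ be the maximal operators over flat boxes lying in the immediate past and the immediate future of a point. For \emph{each} tensor in $\mathrm{VMO}_x$ and each of the two forms, we prove that
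\[
\text{maximal regularity holds in }X\iff \cM^-:X\to X\ \text{ and }\ \cM^+:X'\to X'.
\]
For $X=L_q(w)$ this is the explicit condition \eqref{eq:Aq} below. It admits weights that are not products and weights that decrease arbitrarily fast in time. It excludes some parabolic Muckenhoupt weights.

The criterion has predecessors in harmonic analysis. Rutsky \cite{Ru14,Ru18} showed that the Riesz transforms are bounded on a Banach function space exactly when the Hardy--Littlewood operator is bounded on the space and on its associate. Rutsky and Nieraeth \cite{Ni} also related this to vector-valued bounds for averaging operators. One-sided weights are due to Sawyer \cite{Sa}, and their parabolic theory to Kinnunen--Saari \cite{KS}. Two-sided weights defined by boxes with ordered side lengths occur in the theory of flag singular integrals \cite{Wu,FLM}. Condition \eqref{eq:Aq} is a one-sided version of the latter.

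We outline the proofs. The iteration of Rubio de Francia (see \cite{CMP}) reduces sufficiency to weighted $L_2$ spaces. There we decompose in the spatial frequency, freeze the coefficients in $x$ at the corresponding scale, and use Duhamel's formula. A related treatment of coefficients depending only on $t$ is in \cite{GV}. The resulting error is small in unweighted $L_2$ and bounded for a slightly larger power of the weight, so it is small by interpolation. Neither the vorticity equation nor a weighted sharp function inequality is needed. For necessity, data oscillating rapidly in time isolate the pressure, and the short time evolution of one solenoidal bump produces averages over the past. The passage from averages to maximal functions uses a reverse H\"older property in $X'$ and a covering idea of Ombrosi \cite{Om}, which also appears in \cite{KS}. For interior estimates we localize with a large parameter, as in \cite{Kr08}, and we truncate weights, as in \cite{BDS}.

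Section \ref{s2} states the results and Section \ref{s3} contains preliminaries. Sections \ref{s4} and \ref{s5} prove solvability, Section \ref{s6} the interior estimates, and Section \ref{s7} necessity and the explicit criteria. Appendix \ref{app} proves the maximal inequality.

\section{Notation and main results}\label{s2}

\subsection{Notation and assumptions}
The letters $N$ and $c$ denote positive constants that may change from line to line. We write $B_r(x)$ for balls, $Q_r(t,x)=(t-r^2,t)\times B_r(x)$, and $Q_r=Q_r(0,0)$. The letter $C$ denotes a cube in $\R^d$ with sides parallel to the axes and side length $\ell(C)$. Functions on $\R^d_T$ are extended by zero, and
\[
\cM^-f(t,x)=\sup\fint_{(t-\tau,t)\times C}|f|,\qquad \cM^+f(t,x)=\sup\fint_{(t,t+\tau)\times C}|f|,
\]
where the suprema run over $C\ni x$ and $0<\tau\le\ell(C)^2$. We denote by $M_x$ the Hardy--Littlewood operator in $x$, by $\bQ=\nabla\Delta^{-1}\Div$ the projection on gradients, and by $\bP=I-\bQ$ the Leray projection.

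We write both systems as
\begin{equation}\label{eq:S}
\partial_tu+\nabla p=\cD(AD^mu+F),\qquad\Div u=g .
\end{equation}
For $m=2$, $\cD$ is the identity and $AD^2u=A^{ij}D_{ij}u$. For $m=1$, $F=(F^1,\dots,F^d)$ is a family of vector fields, $\cD F=D_iF^i$, and $(ADu)^i=A^{ij}D_ju$. An equation in $\R^d_T$ containing $\partial_t$ is always understood in the sense of distributions on $(-\infty,T)\times\R^d$, for the extensions by zero. This encodes zero initial values.

\begin{assumption}[$\delta$]\label{as}
There is $R_0\in(0,1]$ such that for all $(t_0,x_0)$ and $0<r\le R_0$,
\[
\fint_{Q_r(t_0,x_0)}\Big|A(t,x)-\fint_{B_r(x_0)}A(t,y)\,dy\Big|\,dx\,dt\le\delta .
\]
\end{assumption}

Up to a dimensional factor in $\delta$, this is the assumption of \cite{DKw}. We write $A\in\mathrm{VMO}_x$ if it holds for every $\delta>0$, with $R_0$ depending on $\delta$.

A \emph{Banach function space} is a Banach space $X$ of measurable functions on $\R^d_T$ with three properties:
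\begin{enumerate}
\item if $|f_1|\le|f_2|$ and $f_2\in X$, then $f_1\in X$ and $\|f_1\|_X\le\|f_2\|_X$;
\item if $0\le f_n\uparrow f$, then $\|f_n\|_X\uparrow\|f\|_X$, where $\|f\|_X=\infty$ for $f\notin X$ (the Fatou property);
\item $X$ contains a function that is positive a.e.
\end{enumerate}
The associate space $X'$ has the norm $\|h\|_{X'}=\sup\{\int|fh|:\|f\|_X\le1\}$. It is again a Banach function space, and $X''=X$ isometrically \cite[Theorem 71.1]{Za}.

\begin{definition}
Let $K\ge1$. The space $X$ is \emph{$K$-admissible} if $\|\cM^-f\|_X\le K\|f\|_X$ and $\|\cM^+h\|_{X'}\le K\|h\|_{X'}$ for all $f$ and $h$. It is \emph{admissible} if this holds for some $K$.
\end{definition}

An \emph{$X$-solution} of \eqref{eq:S} is a solution with $u,\dots,D^mu\in X$ and $D^{m-1}p\in X$. If $m=2$, pressures that differ by a function of $t$ are identified.

\subsection{Main results}
Throughout, $m\in\{1,2\}$ and \eqref{eq:ell} holds.

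\begin{theorem}\label{thm:suff}
For $K\ge1$ there is $\delta=\delta(d,\nu,K)>0$ such that the following holds under Assumption \ref{as} $(\delta)$. Let $X$ be $K$-admissible. Let $F,G,g,D^{m-1}g\in X$ and $\partial_tg=\Div\cD G$. Then \eqref{eq:S} has a unique $X$-solution, and
\begin{equation}\label{eq:main}
\sum_{k=0}^m\|D^ku\|_X+\|D^{m-1}p\|_X\le N\big(\|F\|_X+\|D^{m-1}g\|_X+\|G\|_X\big),
\end{equation}
where $N=N(d,\nu,K,R_0,T)$. If the data also belong to $L_2$, then $(u,p)$ is the unique $L_2$-solution.
\end{theorem}

For $m=2$, the equation gives the same bound for $\|\partial_tu\|_X$. The space $L_2$ is admissible, since $\cM^\pm$ are dominated by iterated maximal operators. Let $\delta_0=\delta_0(d,\nu)$ be the corresponding value of $\delta$.

\begin{theorem}\label{thm:nec}
Let $A$ satisfy Assumption \ref{as} $(\delta_0)$ and let $X$ be any Banach function space. Suppose that for every $F\in X\cap L_2$, the $L_2$-solution of \eqref{eq:S} with $g=0$ satisfies
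\begin{equation}\label{eq:MR}
\|D^mu\|_X+\|D^{m-1}p\|_X\le N_0\|F\|_X .
\end{equation}
Then $X$ is $K$-admissible with $K=K(d,\nu,R_0,T,N_0)$.
\end{theorem}

Together, the two theorems give the characterization.

\begin{corollary}
Let $A\in\mathrm{VMO}_x$. Then \eqref{eq:MR} holds for some $N_0$ if and only if $X$ is admissible.
\end{corollary}

In the usual scales the criterion is explicit. A weight is a measurable function that is positive and finite a.e.

\begin{theorem}\label{thm:ex}
Let $1<s,q<\infty$.
\begin{enumerate}
\item For a weight $w(t,x)$, the space $L_q(w)=L_q(\R^d_T,w\,dx\,dt)$ is admissible if and only if
\begin{equation}\label{eq:Aq}
\sup\Big(\fint_{(t,t+\tau)\times C}w\Big)\Big(\fint_{(t-\tau,t)\times C}w^{1-q'}\Big)^{q-1}<\infty,
\end{equation}
where the supremum is taken over $0<\tau\le\ell(C)^2$ and $(t-\tau,t+\tau)\subset(0,T)$.
\item The space $L_{s,q,w}=L_s((0,T),w_2\,dt;L_q(\R^d,w_1\,dx))$ is admissible if and only if $w_1\in A_q(\R^d)$ and
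\begin{equation}\label{eq:Saw}
\sup_{(t-\tau,t+\tau)\subset(0,T)}\Big(\fint_t^{t+\tau}w_2\Big)\Big(\fint_{t-\tau}^tw_2^{1-s'}\Big)^{s-1}<\infty .
\end{equation}
\item For $0<\theta\le(d+2)/q$, the Morrey space with norm $\sup_{r,z}r^\theta(\fint_{Q_r(z)}|f|^q)^{1/q}$ is admissible if and only if $\theta>2/q$.
\end{enumerate}
In \textnormal{(i)} and \textnormal{(ii)}, $K$ is bounded in terms of $d$, the exponents, and the constants of the weights.
\end{theorem}

In the last theorem the time interval is $(-1,0)$, and $\bar u(t)=\|u(t,\cdot)\|_{L_1(B_1)}$ is regarded as a function of $(t,x)$.

\begin{theorem}\label{thm:int}
For $K\ge1$ there is $\delta=\delta(d,\nu,K)>0$ such that the following holds under Assumption \ref{as} $(\delta)$. Let $X$ and $Y$ be $K$-admissible. Let $u\in L_1(Q_1)$ and $1_{Q_1}D^mu\in Y$. Suppose that $\Div u=g$ in $Q_1$ and that the first equation in \eqref{eq:S} holds when tested with solenoidal fields in $C_0^\infty(Q_1)$. Then
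\[
\|1_{Q_{1/2}}D^mu\|_X\le N\big(\|1_{Q_1}\bar u\|_X+\|1_{Q_1}F\|_X+\|1_{Q_1}D^{m-1}g\|_X\big)
\]
whenever the right-hand side is finite, where $N=N(d,\nu,K,R_0)$.
\end{theorem}

\begin{remark}\label{rem}\leavevmode
\begin{enumerate}
\item Theorems 2.6--2.9 of \cite{DKw} are the case $A^{ij}=a^{ij}I$, $X=L_{s,q,w}$, $Y=L_{q_0}$, with two-sided $w_2$ and, for the interior estimates, $w=1$.
\item Condition \eqref{eq:Aq} is preserved when $w$ is multiplied by a positive nonincreasing function of $t$. If $-d<a<d(q-1)$, it holds for
\[
|x-\gamma(t)|^a\quad(\gamma\in C^{1/2})\qquad\text{and}\qquad (r+|t-t_0|^{1/2}+|x-x_0|)^a\quad(r\ge0),
\]
uniformly in $r,t_0,x_0$. Indeed, on $(t-\tau,t+\tau)\times C$ such a weight is either comparable to a constant, or the means of $w$ and $w^{1-q'}$ over $C$ are at most $N\ell(C)^a$ and $N\ell(C)^{a(1-q')}$ at every time.
\item Letting $\tau\to0$ in \eqref{eq:Aq} shows that $w(t,\cdot)\in A_q(\R^d)$ uniformly for a.e.\ $t$. Hence, by Fatou's lemma, $(|t-t_0|^{1/2}+|x|)^a$ with $0<t_0<T$ satisfies \eqref{eq:Aq} only if $-d<a<d(q-1)$. It is a parabolic Muckenhoupt weight for $-(d+2)<a<(d+2)(q-1)$. So the weighted theory of \cite{DK} does not carry over to the Stokes equations.
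\item We do not treat boundary value problems. We do not claim that admissibility is necessary for the interior estimate, or for the velocity part of \eqref{eq:MR} alone. For mixed norms with $s\ne q$ and weights that are not products, our criterion remains in terms of $\cM^\pm$.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{s3}

\subsection{Averaging operators}
Let $1<q<\infty$. A family of positive averaging operators is \emph{$\ell_q$-bounded} on $X$, with bound $N$, if
\[
\Big\|\Big(\sum_i(P_if_i)^q\Big)^{1/q}\Big\|_X\le N\Big\|\Big(\sum_if_i^q\Big)^{1/q}\Big\|_X
\]
for all $f_i\ge0$ and all members $P_i$, repetitions being allowed. By the Fatou property it suffices to check finite sums and bounded $f_i$ with bounded support. The property passes to compositions. By H\"older's inequality and $X''=X$, it is equivalent to the $\ell_{q'}$-boundedness of the transposes on $X'$, with the same bound.

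We use Krivine's theorem \cite[Theorem 1.f.14]{LT}, applied to the closure of $X\cap L_2$ in $X$. If $S$ is linear and $\|Sf\|_X\le N_0\|f\|_X$ on $X\cap L_2$, then
\begin{equation}\label{eq:Kri}
\Big\|\Big(\sum_i|Sf_i|^2\Big)^{1/2}\Big\|_X\le NN_0\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_X,\qquad f_i\in X\cap L_2 .
\end{equation}
For boxes $R,R'\subset\R^d_T$ put $P_{R,R'}f=1_{R'}\fint_Rf$. The next result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:max}
Consider the operators $P_{R,R'}$, where $R=I\times C$ is flat, $R'=(I+\kappa|I|)\times C$, $\kappa\in\{2,3\}$, and $R,R'\subset\R^d_T$. If this family is $\ell_q$-bounded on $X$ with bound $N_1$ for some $q\in(1,\infty)$, then $X$ is $K$-admissible with $K=K(d,q,N_1)$.
\end{proposition}

\subsection{A class of weights}
Let $\cW(K)$ consist of the quotients $w=\beta/\alpha$ of weights with $\cM^-\alpha\le K\alpha$ and $\cM^+\beta\le K\beta$ a.e.\ in $\R^d_T$. It contains $w=1$. If $w=\beta/\alpha$ and $w_0=\beta_0/\alpha_0$ belong to $\cW(K)$, then
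\begin{equation}\label{eq:trunc}
w_n=\frac{\min(\beta,n\beta_0)}{\alpha+\alpha_0/n}\in\cW(K),\qquad w_n\le n^2w_0,\qquad w_n\uparrow w .
\end{equation}

\begin{lemma}\label{lem:RdF}
Let $X$ be $K$-admissible, and let $f\in X$ and $h\in X'$ be positive. There is $w\in\cW(2K)$ such that $f\in L_2(w)$ and, for all $V$,
\[
\|V\|_{L_2(w)}\le N\|f\|_{L_2(w)}\quad\Longrightarrow\quad\int|V|h\le2N\|f\|_X\|h\|_{X'} .
\]
\end{lemma}

\begin{proof}
Take $\alpha=\sum_{n\ge0}(2K)^{-n}(\cM^-)^nf$ and $\beta=\sum_{n\ge0}(2K)^{-n}(\cM^+)^nh$. Then $\int f^2w\le\int f\beta$ and $\int h^2w^{-1}\le\int h\alpha$, and both are at most $2\|f\|_X\|h\|_{X'}$. Apply the Cauchy--Schwarz inequality.
\end{proof}

For $j\in\mathbb Z$ and $\lambda\ge0$ set $\mu_j=\lambda+4^j$ and
\[
k_{j,\lambda}(t,x)=1_{t>0}\,\mu_j2^{jd}\big(1+\sqrt{\mu_jt}+2^j|x|\big)^{-d-3}.
\]

\begin{lemma}\label{lem:W}
Let $w\in\cW(K)$. With constants depending only on $d$ and $K$:
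\begin{enumerate}
\item $[w(t,\cdot)]_{A_2(\R^d)}\le K^2$ for a.e.\ $t$;
\item $\|k_{j,\lambda}*f\|_{L_2(w)}\le N\|f\|_{L_2(w)}$ for all $j$ and $\lambda$;
\item $w^r\in\cW(N)$ for some $r>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Letting $\tau\to0$ in $\cM^\pm$ shows that $\alpha(t,\cdot)$ and $\beta(t,\cdot)$ are $A_1$ weights with constant $K$.

(ii) The boxes $R_a=(0,4^a/\mu_j)\times(-2^{a-j},2^{a-j})^d$ are flat, and $k=k_{j,\lambda}$ satisfies $k\le N\sum_{a\ge0}2^{-a}|R_a|^{-1}1_{R_a}$. Hence $k*\alpha\le N\alpha$, and the reflected kernel satisfies the same bound with $\beta$. Multiply $(k*f)^2\le(k*\alpha)\,k*(f^2/\alpha)$ by $\beta/\alpha$ and integrate.

(iii) This is the one-sided reverse H\"older argument; cf.\ \cite{Sa}. By symmetry it suffices to treat $\alpha$. Fix a cube $C$ with rational vertices and put $a(t)=\fint_C\alpha(t,\cdot)$. The reverse H\"older inequality for $A_1$ weights gives $\fint_C\alpha(t,\cdot)^r\le Na(t)^r$ if $r$ is close to $1$. For a.e.\ $t$,
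\begin{equation}\label{eq:a}
\fint_{t-\tau}^ta\le K\essinf_C\alpha(t,\cdot)\le Ka(t)\qquad(0<\tau\le\ell(C)^2).
\end{equation}
Fix such $t$ and $\tau$, and let $I=(t-\tau,t)\cap(0,T)$ and $\sigma>\sigma_0=Ka(t)$. Consider the open set of those $s\in I$ for which $\fint_{s'}^sa>\sigma$ for some $s'<s$ in $I$. Up to null sets, it contains $I\cap\{a>\sigma\}$ and lies in $\{Ka>\sigma\}$. The mean of $a$ over each component is at most $\sigma$, because the right endpoint either equals $t$ or does not belong to the set. Thus
\[
\int_{I\cap\{a>\sigma\}}a\le\sigma\,|I\cap\{Ka>\sigma\}| .
\]
Multiply by $(r-1)\sigma^{r-2}$ and integrate over $(\sigma_0,n)$. With $a_n=\min(a,n)$,
\[
\int_Iaa_n^{r-1}\le\sigma_0^r\tau+(r-1)K^r\int_Iaa_n^{r-1}.
\]
If $(r-1)K^r\le1/2$, this gives $\int_Ia^r\le2\sigma_0^r\tau$. Since $a(t)\le K\essinf_C\alpha(t,\cdot)$, we obtain $\cM^-(\alpha^r)\le N\alpha^r$.
\end{proof}

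By (ii), $L_2(w)$ embeds continuously in $L_1((0,T')\times\R^d,(1+|x|)^{-d-3})$ for each $T'<T$. So its elements can be convolved in $x$ with Schwartz functions and integrated in time from $0$.

Let $\Delta_j$, $j\in\mathbb Z$, be a smooth homogeneous Littlewood--Paley partition of unity in $x$. By (i), the weighted multiplier and Littlewood--Paley theorems \cite{Ku} apply at almost every time. Thus Mikhlin multipliers in $x$ are bounded on $L_2(w)$, $V=\sum_j\Delta_jV$ in $L_2(w)$, and
\begin{equation}\label{eq:LP}
N^{-1}\|V\|_{L_2(w)}^2\le\sum_j\|\Delta_jV\|_{L_2(w)}^2\le N\|V\|_{L_2(w)}^2 .
\end{equation}
Moreover, $\|\sum_jV_j\|_{L_2(w)}^2\le N\sum_j\|V_j\|_{L_2(w)}^2$ if $V_j$ has spatial spectrum in $|\xi|\sim2^j$.

\section{Stokes equations with simple coefficients}\label{s4}

In Sections \ref{s4}--\ref{s6}, $w\in\cW(K)$ and $\|\cdot\|$ is the norm of $L_2(w)$. For $\lambda>0$ we study
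\begin{equation}\label{eq:P}
\partial_tu+\lambda u=\bP\cD(AD^mu+F)+\bP f,\qquad\Div u=0,
\end{equation}
where $F,f,D^{m-1}f\in L_2(w)$ and $\bP\cD$ means $\cD\bP$. Solutions are required to satisfy $u,\dots,D^mu\in L_2(w)$.

\begin{lemma}\label{lem:simple}
Let $A$ depend only on $t$. Every solution of \eqref{eq:P} satisfies, at every point of $\R^d_T$,
\begin{align}
|\Delta_jD^mu|&\le N\frac{4^j}{\mu_j}\,k_{j,\lambda}*\big(|\Delta_jF|+2^{-j}|\Delta_jD^{m-1}f|\big),\label{eq:s1}\\
\lambda^{m/2}|\Delta_ju|&\le N\,k_{j,\lambda}*|\Delta_jF|\qquad\text{if }f=0,\label{eq:s2}
\end{align}
where $N=N(d,\nu)$. If $f=0$, a solution exists.
\end{lemma}

\begin{proof}
Let
\[
L(t,\xi)=\lambda+\bP(\xi)A^{ik}(t)\xi_i\xi_k\bP(\xi)+|\xi|^2\bQ(\xi).
\]
By \eqref{eq:ell}, $\operatorname{Re}(L\eta\cdot\bar\eta)\ge(\lambda+\nu|\xi|^2)|\eta|^2$ for all $\eta\in\mathbb C^d$. Hence the solution of $\partial_tE=-LE$, $E(s,s,\xi)=I$, has norm at most $e^{-(\lambda+\nu|\xi|^2)(t-s)}$. Differentiating in $\xi$ and using Duhamel's formula inductively, we get
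\[
|D_\xi^\gamma E(t,s,\xi)|\le N_\gamma|\xi|^{-|\gamma|}e^{-(\lambda+\nu|\xi|^2)(t-s)/2}.
\]
Multiply $E$ by smooth homogeneous symbols of total degree $a$ and by a smooth cutoff to $|\xi|\sim2^j$. After $d+3$ integrations by parts, the kernel of the product is bounded by $N2^{ja}\mu_j^{-1}k_{j,\lambda}(t-s,x)$.

Since $\Div u=0$, we have $(\partial_t+L(t,D))\Delta_ju=\bP(\cD\Delta_jF+\Delta_jf)$, and therefore
\begin{equation}\label{eq:Duh}
\Delta_ju(t)=\int_0^tE(t,s,D)\,\bP(\cD\Delta_jF+\Delta_jf)(s)\,ds .
\end{equation}
All multipliers here can be cut off to $|\xi|\sim2^j$, so they act by convolution with Schwartz functions. The kernel bound with $a=2$ and $a=1$ gives \eqref{eq:s1}. With $a=2-m$ it gives \eqref{eq:s2}, because $\lambda^{m/2}2^{j(2-m)}\le\mu_j$.

If $f=0$, define $u_j$ by the right-hand side of \eqref{eq:Duh}. It is solenoidal, solves \eqref{eq:P} with datum $\Delta_jF$, and obeys the same bounds. By Lemma \ref{lem:W} (ii) and \eqref{eq:LP}, $\sum_ju_j$ and its derivatives up to order $m$ converge in $L_2(w)$. The sum is a solution.
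\end{proof}

\section{Stokes equations with variable coefficients}\label{s5}

Put $A_j(t,x)=\fint_{B_{2^{-j}}(x)}A(t,y)\,dy$ and $[\Delta_j,A]U=\Delta_j(AU)-A\Delta_jU$. The error made by freezing $A$ at frequency $2^j$ is controlled by
\[
\cE_jU(t,x)=\iint k_{j,0}(t-s,x-y)\Big(|[\Delta_j,A]U|(s,y)+|A(s,y)-A_j(s,x)|\,|\Delta_jU(s,y)|\Big)dy\,ds .
\]

\begin{lemma}\label{lem:small}
Given $\varepsilon>0$, there are $\delta>0$ and $L\ge1$, depending only on $d,\nu,K,\varepsilon$, with the following property. If Assumption \ref{as} $(\delta)$ holds and $j_0$ is the least integer with $L2^{-j_0}\le R_0$, then
\[
\sum_{j\ge j_0}\|\cE_jU\|^2\le\varepsilon^2\|U\|^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $w=1$.} By Lemma \ref{lem:W} and \eqref{eq:LP}, the inequality holds in $L_2(w^r)$ with a constant $N(d,\nu,K)$ in place of $\varepsilon$. For a given $U$, replace the absolute values of $[\Delta_j,A]U$ and $\Delta_jU$ by inner products with suitable measurable unit vectors. This defines a linear operator that is dominated by $(\cE_j)_{j\ge j_0}$ and agrees with it at $U$. By the Stein--Weiss theorem \cite[Theorem 5.4.1]{BL}, a linear operator with norms $\varepsilon_0$ for the weight $1$ and $N$ for the weight $w^r$ has norm at most $N\varepsilon_0^{1-1/r}$ for the weight $w$. So we may assume that $w=1$. Let $L\ge4\sqrt d$.

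\emph{Step 2: the second term.} For $j\ge j_0$, the kernel $k_{j,0}(t-s,x-y)|A(s,y)-A_j(s,x)|$ has integral at most $N$ in $(t,x)$. Its integral in $(s,y)$ is at most $N(L^{-1}+L^{2d+2}\delta)$. To see this, use the decay of $k_{j,0}$ outside $Q_{L2^{-j}}(t,x)$ and Assumption \ref{as} inside. By Schur's test and \eqref{eq:LP}, this term is as small as we wish if first $L$ is large and then $\delta$ is small.

\emph{Step 3: the commutator.} Let $V_j=|[\Delta_j,A]U|$. Let $\bE_n$ be the conditional expectation for the partition of $\R^{d+1}$ into boxes $I\times C$, with $I$ a $4$-adic interval of length $4^{-n}$ and $C$ a dyadic cube of side $2^{-n}$. The kernel $k_{j,0}$ is dominated by $2^{j(d+2)}(1+2^j|t|^{1/2}+2^j|x|)^{-d-3}$, which varies by a bounded factor on every translate of a box of generation $j$. Hence $\|k_{j,0}*V_j\|_{L_2}\le N\|\bE_jV_j\|_{L_2}$. Following \cite{FJ}, put
\[
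S_n=\Big(\sum_{j\ge\max(n,j_0)}(\bE_jV_j)^2\Big)^{1/2},\qquad\cG U=\sup_{n\in\mathbb Z}\bE_nS_n .
\]
We must show that $\|S_{j_0}\|_{L_2}$ is small relative to $\|U\|_{L_2}$.

The operator $\cG$ is sublinear. The Littlewood--Paley inequality in $x$, Stein's inequality for conditional expectations \cite[Chapter IV]{St}, and Doob's inequality give
\begin{equation}\label{eq:Gq}
\|S_{j_0}\|_{L_q}+\|\cG U\|_{L_q}\le N_q\|U\|_{L_q},\qquad1<q<\infty .
\end{equation}
On a box of generation $n$, the terms with $j<n$ are constant, so $S_{j_0}$ differs from a constant by at most $S_n$. Thus the dyadic sharp function of $S_{j_0}$ is at most $2\cG U$. The Fefferman--Stein theorem \cite[Chapter 3]{Kr08} yields $\|S_{j_0}\|_{L_2}\le N\|\cG U\|_{L_2}$.

We claim that
\begin{equation}\label{eq:Ginf}
\|\cG U\|_{L_\infty}\le N(L^{-2}+L^{d+2}\delta^{1/2})^{1/2}\|U\|_{L_\infty}.
\end{equation}
Let $|U|\le1$. For $n<j_0$ we have $\bE_nS_n=\bE_n\bE_{j_0}S_{j_0}$, so it suffices to consider a box $R=I\times C$ of generation $n\ge j_0$. On $R$,
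\[
(\bE_nS_n)^2\le\fint_R\sum_{j\ge n}V_j^2 .
\]
Let $B$ be the ball of radius $\rho=L2^{-n}$ concentric with $C$, and let $Q\supset I\times B$ be a cylinder of radius $\rho$. On $R$ we have $|[\Delta_j,A](U1_{B^c})|\le N(2^j\rho)^{-1}$, which contributes $NL^{-2}$. For $U_0=U1_B$, put $\tilde A=A-\fint_BA(t,y)\,dy$. Since $\Delta_j$ commutes with functions of $t$,
\[
[\Delta_j,A]U_0=\Delta_j(\tilde AU_0)-\tilde A\Delta_jU_0 .
\]
Plancherel's theorem and the Littlewood--Paley inequality in $L_4(\R^d)$ give
\[
\int_R\sum_j|[\Delta_j,A]U_0|^2\le N\int_Q|\tilde A|^2+N\Big(\int_Q|\tilde A|^4\Big)^{1/2}|Q|^{1/2}\le N\delta^{1/2}|Q| .
\]
This proves \eqref{eq:Ginf}. Marcinkiewicz interpolation between \eqref{eq:Gq} with $q=3/2$ and \eqref{eq:Ginf} makes the norm of $\cG$ on $L_2$ as small as we wish.
\end{proof}

\begin{proposition}\label{prop:lam}
There are $\delta$ and $N$, depending only on $d,\nu,K$, such that the following holds under Assumption \ref{as} $(\delta)$ for $\lambda\ge\lambda_0=NR_0^{-2}$. Every solution of \eqref{eq:P} satisfies
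\begin{equation}\label{eq:ap}
\|D^mu\|\le N\|F\|+N\lambda^{-1/2}\|D^{m-1}f\| .
\end{equation}
If $f=0$, there is a unique solution, and $\lambda^{m/2}\|u\|\le N\|F\|$.
\end{proposition}

\begin{proof}
Let $U=D^mu$, and fix $j$ and $x$. The tensor $\bar A(s)=A_j(s,x)$ satisfies \eqref{eq:ell}, and $u$ solves \eqref{eq:P} with $\bar A$ and $F+(A-\bar A)U$ in place of $A$ and $F$. We have
\[
\Delta_j((A-\bar A)U)=[\Delta_j,A]U+(A-\bar A)\Delta_jU .
\]
Evaluate \eqref{eq:s1} at the same point $x$. Since $4^j\mu_j^{-1}k_{j,\lambda}\le k_{j,0}$ and $2^j\mu_j^{-1}\le\lambda^{-1/2}$,
\[
|\Delta_jU|\le Nk_{j,\lambda}*\big(|\Delta_jF|+\lambda^{-1/2}|\Delta_jD^{m-1}f|\big)+N\cE_jU .
\]
We use this for $j\ge j_0$. For $j<j_0$ we keep the factor $4^j/\mu_j$, and replace the last term by
\[
N4^{j_0}\lambda^{-1}k_{j,\lambda}*\big(|\Delta_j(AU)|+|\Delta_jU|\big).
\]
Lemmas \ref{lem:W} and \ref{lem:small} and \eqref{eq:LP} now give
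\[
\|U\|\le N\|F\|+N\lambda^{-1/2}\|D^{m-1}f\|+N(\varepsilon+L^2R_0^{-2}\lambda^{-1})\|U\| .
\]
Choosing $\varepsilon$ and then $\lambda_0$ proves \eqref{eq:ap}. For $f=0$, apply \eqref{eq:s2} with the tensor $A_0^{ij}=\delta^{ij}I$ and the datum $F+(A-A_0)U$ to bound $u$.

The tensors $A_\tau=(1-\tau)A_0+\tau A$, $0\le\tau\le1$, satisfy the same assumptions as $A$. The problem with $f=0$ is solvable for $\tau=0$ by Lemma \ref{lem:simple}. If it is solvable for $\tau$, with solution operator $S_\tau F=D^mu$, then $U=S_\tau(F+(A_{\tau'}-A_\tau)U)$ is solvable by contraction for $|\tau'-\tau|\le c(d,\nu,K)$. After finitely many steps we reach $\tau=1$.
\end{proof}

Multiplying $u$ and $F$ by $e^{-\lambda_0t}$, we see that \eqref{eq:P} with $\lambda=0$ and $f=0$ is uniquely solvable, and
\begin{equation}\label{eq:l0}
\sum_{k\le m}\|D^ku\|\le Ne^{\lambda_0T}\|F\|,\qquad N=N(d,\nu,K,R_0).
\end{equation}
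Here intermediate derivatives are bounded by the multiplier theorem.

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Take $\delta$ from Proposition \ref{prop:lam} for the class $\cW(2K)$.

\emph{Step 1: the theorem holds with $L_2(w)$, $w\in\cW(2K)$, in place of $X$.} Let $z_j=\nabla\Delta^{-1}\Delta_jg$. Then $\|D^mz_j\|\le N\|\Delta_jD^{m-1}g\|$, and $\|z_j\|$ obeys the same bound if $j\ge0$. Also $\partial_tz_j=\bQ\cD\Delta_jG$. For $j<0$, integration in time gives $|z_j|\le N(T)\,k_{j,1}*|\Delta_jG|$. Hence $z=\sum_jz_j$ satisfies
\[
\Div z=g,\qquad\partial_tz=\bQ\cD G,\qquad\sum_{k\le m}\|D^kz\|\le N(\|D^{m-1}g\|+\|G\|).
\]
Let $v$ solve \eqref{eq:P} with $\lambda=0$, $f=0$, and datum $F+AD^mz$. Put $u=z+v$, and define $p$ by
\begin{equation}\label{eq:p}
D^{m-1}p=\Pi(AD^mu+F-G),
\end{equation}
where $\Pi=\bQ$ if $m=2$ and $\Pi=\Delta^{-1}\Div\cD$ if $m=1$. In both cases $\Pi$ is a Mikhlin multiplier. Then $(u,p)$ solves \eqref{eq:S} and satisfies \eqref{eq:main}.

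For uniqueness, let $F=0$ and $g=0$. Applying $\bP\Delta_j$ to \eqref{eq:S} removes the pressure, and summing in $j$ gives \eqref{eq:P} with $\lambda=0$. So $u=0$, and $\nabla p=0$. If $m=1$, then $p=0$ by \eqref{eq:LP}.

By \eqref{eq:trunc} with $n=1$, any two spaces $L_2(w)$ and $L_2(w_0)$ with weights in $\cW(2K)$ lie in a third such space. Hence the solution does not depend on the weight. This applies in particular to $w_0=1$.

\emph{Step 2: general $X$.} Fix a positive $f_0\in X$ with $f_0\ge|g|$, and let
\[
f=|F|+|G|+|D^{m-1}g|+\varepsilon f_0 .
\]
For positive $h\in X'$, take $w$ from Lemma \ref{lem:RdF}. The solution of Step 1 does not depend on $h$ or $\varepsilon$, and $V=\sum_{k\le m}|D^ku|+|D^{m-1}p|$ satisfies $\int Vh\le N\|f\|_X\|h\|_{X'}$. Take the supremum over $h$ and let $\varepsilon\to0$ to obtain \eqref{eq:main}. By the same lemma every $X$-solution is an $L_2(w)$-solution for some $w\in\cW(2K)$, which proves uniqueness.
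\end{proof}

\section{Interior derivative estimates}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Take $\delta$ as in the previous proof. For $w\in\cW(2K)$, let $\|\cdot\|_r$ be the $L_2(w)$ norm over $Q_r$, and put $\Theta=\|\bar u\|_1+\|F\|_1+\|D^{m-1}g\|_1$. We first prove
\begin{equation}\label{eq:wint}
\|D^mu\|_{1/2}\le N\Theta
\end{equation}
under the additional hypothesis that $\|D^mu\|_1$ is finite. We may assume $\Theta<\infty$.

\emph{Step 1: lower order terms.} Let $1/2\le r<R\le1$, $\rho=(R-r)/2$, and $\Sigma=\sum_{k<m}\|D^ku\|_{r+\rho}$. Mollify in $x$ at scale $\varepsilon\le\rho$ with an even kernel. By Taylor's formula, on $Q_{r+\rho}$ we have
\[
|D^ku|\le N\varepsilon M_x(1_{Q_R}D^mu)+N\varepsilon^{-d-1}\bar u\qquad(k<m).
\]
Lemma \ref{lem:W} (i) gives
\begin{equation}\label{eq:lot}
\Sigma\le N\varepsilon\|D^mu\|_R+N\varepsilon^{-d-1}\Theta .
\end{equation}

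\emph{Step 2: a localization that annihilates gradients.} Let $\zeta$ be smooth, equal to $1$ on $Q_r$, and zero outside $Q_{r+\rho}$ for $t<0$, with $|\partial_t^aD^k\zeta|\le N\rho^{-a-k}$. Write
\[
(\curl z)_{kl}=D_lz^k-D_kz^l,\quad(z\wedge y)_{kl}=z^ky^l-z^ly^k,\quad(\Div\omega)^k=D_l\omega_{kl}.
\]
With $J=(1-\Delta)^{-1}$, define $\cB_\zeta z=-J\Div(\zeta\curl z)$. This field is solenoidal. Since $\Div\curl=\Delta-\nabla\Div$,
\begin{equation}\label{eq:B}
\cB_\zeta z=\zeta z+\nabla J\Div(\zeta z)+\cR z,\qquad\cR z=J\big(\Div(z\wedge\nabla\zeta)-\zeta z\big).
\end{equation}
In particular, $\cB_\zeta z=\bP(\zeta z+\cR z)$.

Let $H=AD^mu+F$ and $v=\cB_\zeta u$. The hypothesis implies $\curl(\partial_tu-\cD H)=0$ in $Q_1$, so $\partial_tv=\cB_\zeta\cD H+\cB_{\partial_t\zeta}u$. Thus $v$ solves \eqref{eq:P} in $(-1,0)\times\R^d$ with the data
\[
F_0=\zeta F+A(\zeta D^mu-D^mv),\qquad f=\big[\zeta\cD H-\cD(\zeta H)\big]+\cR\cD H+\cB_{\partial_t\zeta}u+\lambda v .
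\]
The bracket contains no derivative of $H$, and it vanishes if $m=2$. The operator $\cR$ has order $-1$, and $\cB_\zeta$ has order $0$. Also $\Div(\zeta u)=\zeta g+u\cdot\nabla\zeta$. So \eqref{eq:B} and the multiplier theorem show that $v,\dots,D^mv,f\in L_2(w)$ and, for $\lambda\ge1$,
\begin{align*}
\|\zeta D^mu-D^mv\|&\le N\Theta+N\rho^{-2}\Sigma,\\
\|D^{m-1}f\|&\le N\rho^{-2}\big(\|D^mu\|_R+\Theta+\lambda\Sigma\big).
\end{align*}
Apply \eqref{eq:ap} with $\lambda=N_1\rho^{-4}\ge\lambda_0$, where $N_1$ is large. This gives
\[
\|D^mu\|_r\le\tfrac14\|D^mu\|_R+N\Theta+N\rho^{-4}\Sigma .
\]
Taking $\varepsilon=c\rho^4$ in \eqref{eq:lot}, we obtain
\[
\|D^mu\|_r\le\tfrac12\|D^mu\|_R+N(R-r)^{-4d-8}\Theta .
\]
Iterate along $r_n=1-\theta^n/2$, where $\theta<1$ and $\theta^{4d+8}>1/2$. This proves \eqref{eq:wint}.

\emph{Step 3: removal of the additional hypothesis.} Lemma \ref{lem:RdF}, applied to $Y$, gives $w_0\in\cW(2K)$ with $1_{Q_1}D^mu\in L_2(w_0)$. Hence \eqref{eq:wint} holds, with one constant, for all the weights $w_n$ in \eqref{eq:trunc}. By monotone convergence it holds for every $w\in\cW(2K)$. Lemma \ref{lem:RdF}, applied to $X$ as in the proof of Theorem \ref{thm:suff}, completes the proof.
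\end{proof}

\section{Necessity and explicit criteria}\label{s7}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $SF=D^mu$ be the $L_2$ solution operator for $g=0$. Put $P_Cf(t,x)=1_C(x)\fint_Cf(t,y)\,dy$. We verify the hypothesis of Proposition \ref{prop:max} with $q=2$.

\emph{Step 1: spatial averages.} Let $\epsilon_n(t)=\operatorname{sgn}\sin nt$. We claim that $S(\epsilon_nF)\to0$ in $L_2$ for every $F\in L_2$. By density, let $F=a(t)\Phi(x)$ with $a$ bounded and $\Phi\in C_0^\infty$. Then $z_n=(\int_0^t\epsilon_na)\,\bP\cD\Phi$ satisfies $D^mz_n\to0$ in $L_2$, and
\[
S(\epsilon_nF)=D^mz_n+S(AD^mz_n).
\]
This proves the claim.

Now let $F\in X\cap L_2$, and let $p_n$ be the pressure for the datum $\epsilon_nF$. By \eqref{eq:p},
\[
|\Pi F|\le|D^{m-1}p_n|+|\Pi(AS(\epsilon_nF))| .
\]
The last term tends to zero a.e.\ along a subsequence. The Fatou property and \eqref{eq:MR} give $\|\Pi F\|_X\le N_0\|F\|_X$. In particular,
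\begin{equation}\label{eq:Riesz}
\|D_{11}\Delta^{-1}\phi\|_X\le N_0\|\phi\|_X,\qquad\phi\in X\cap L_2 .
\end{equation}
Away from the origin, the kernel of $D_{11}\Delta^{-1}$ is a nonzero multiple of $(dx_1^2-|x|^2)|x|^{-d-2}$. So for $\phi\ge0$,
\[
|D_{11}\Delta^{-1}(1_C\phi)(t,x)|\ge c\fint_C\phi(t,\cdot)\qquad\text{for }x\in C\pm3\ell(C)e_1 .
\]
By \eqref{eq:Kri}, the operators that average over $C$ and place the result on $C\pm3\ell(C)e_1$ are $\ell_2$-bounded. Composing two of them shows that $\{P_C\}$ is $\ell_2$-bounded on $X$.

\emph{Step 2: averages over the past.} Fix a nonzero solenoidal $\chi_0\in C_0^\infty((0,1)^d)$. For a cube $C$ with side $\ell$ and lower corner $x_C$, let $\chi(x)=(\Delta\chi_0)((x-x_C)/\ell)$. Then $\chi$ is solenoidal, $\|\chi\|_{L_2}^2=c\ell^d$, and $\chi=\cD\Xi$ with $|\Xi|\le N\ell^{2-m}1_C$. Integration by parts gives
\begin{equation}\label{eq:ibp}
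\Big|\int u\cdot\chi\,dx\Big|\le N\ell^m\int_C|D^mu|\,dx .
\end{equation}

Let $I$ and $I'=I+\kappa|I|$ lie in $(0,T)$, with $\kappa\in\{2,3\}$. Suppose first that $\Lambda|I|\le\ell^2\le4\Lambda|I|$, where $\Lambda\ge1$ is chosen below. For bounded $0\le\phi\in X$ put
\[
a(t)=1_I(t)\fint_C\phi(t,\cdot),\qquad b(t)=\int_0^ta,\qquad F=\ell^{m-2}a(t)\Xi(x).
\]
Then $|F|\le NP_C\phi$. The solution is $u=\ell^{m-2}(b\chi+v)$, where $v$ is the $L_2$-solution with datum $bAD^m\chi$.

Let $t\in I'$ and $H=AD^mv+bAD^m\chi$. The function $b$ is nondecreasing and vanishes before $I$. Applying \eqref{eq:l0} with $w=1$ on initial time intervals, we find that $H$ vanishes before $I$ and that
\[
\|H\|_{L_2((0,t)\times\R^d)}\le Nb(t)|I|^{1/2}\|D^m\chi\|_{L_2}.
\]
Testing the equation for $v$ with $\chi$ gives
\[
\Big|\int v(t)\cdot\chi\,dx\Big|\le Nb(t)|I|\,\|D^m\chi\|_{L_2}\|D^{2-m}\chi\|_{L_2}\le N\Lambda^{-1}b(t)\|\chi\|_{L_2}^2 .
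\]
Fix $\Lambda$ so that $N\Lambda^{-1}\le1/2$. Then $\int u(t)\cdot\chi\,dx\ge c\ell^{m-2+d}b(t)$, where $b(t)=|I|\fint_{I\times C}\phi$. With \eqref{eq:ibp}, this yields
\[
P_{I\times C,I'\times C}\phi\le NP_C|SF|,\qquad|F|\le NP_C\phi .
\]
By Step 1, \eqref{eq:MR}, and \eqref{eq:Kri} applied to the components of $S$, these averaging operators form an $\ell_2$-bounded family.

If $|I|\le\ell^2<\Lambda|I|$, we enlarge $C$ by a bounded factor. If $\ell^2>4\Lambda|I|$, we divide $C$ into equal cubes $C'$ with $\Lambda|I|\le\ell(C')^2\le4\Lambda|I|$ and write
\[
P_{I\times C,I'\times C}\phi=\sum_{C'}P_{I\times C',I'\times C'}(1_{C'}P_C\phi).
\]
Both the terms and their arguments have disjoint supports. So the whole family in Proposition \ref{prop:max} is $\ell_2$-bounded, and $X$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
(i) Let $R=(t-\tau,t)\times C$ and $R'=(t,t+\tau)\times C$. On $R'$ we have $\cM^-f\ge c\fint_R|f|$. Testing with $f=1_R\min(w^{1-q'},n)$ shows that \eqref{eq:Aq} is necessary. Conversely, \eqref{eq:Aq} and H\"older's inequality bound the operators $P_{R,R'}$ uniformly on $L_q(w)$. The operators in Proposition \ref{prop:max} are compositions of two or three of these. On $L_q(w)$, uniform boundedness is the same as $\ell_q$-boundedness, so the proposition applies.

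(ii) Let $Z=L_s((0,T),w_2\,dt)$, and let $M_t^\mp$ be the backward and forward maximal operators on $(0,T)$. We have
\[
\cM^-(\phi(t)\psi(x))\ge|\phi|M_x\psi,\qquad\cM^-(\phi(t)1_C(x))\ge1_CM_t^-\phi\quad\text{if }\ell(C)^2=T .
\]
So admissibility implies that $M_x$ is bounded on $L_q(w_1)$ and that $M_t^-$ is bounded on $Z$. The usual testing gives $w_1\in A_q$ and \eqref{eq:Saw}.

Conversely, assume these two conditions. Part (i), for the exponent $s$ and the weight $w_2(t)$, shows that $M_t^-$ is bounded on $Z$ and $M_t^+$ on $Z'$. Let $f\in L_{s,q,w}$ and $0\le h\in Z'$ have norm one. The iteration in Lemma \ref{lem:RdF} gives positive functions $a(t)\ge\|f(t)\|_{L_q(w_1)}$ and $b\ge h$ with $M_t^-a\le Na$, $M_t^+b\le Nb$, and $\int ab\le N$. If $I'$ is the right neighbor of $I$ of equal length, then
\[
\fint_Ia\le N\essinf_{I'}a,\qquad\fint_{I'}b\le N\essinf_Ib .
\]
Hence $w_1a^{1-q}b$ satisfies \eqref{eq:Aq} with a uniform constant. By H\"older's inequality and (i),
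\[
\int_0^T\|\cM^-f\|_{L_q(w_1)}h\,dt\le\Big(\int_0^T\|\cM^-f\|_{L_q(w_1)}^qa^{1-q}b\,dt\Big)^{1/q}\Big(\int_0^Tab\,dt\Big)^{1/q'}\le N .
\]
Thus $\cM^-$ is bounded. The associate space has exponents $s',q'$ and weights $w_1^{1-q'},w_2^{1-s'}$, and the same argument with time reversed bounds $\cM^+$ on it.

(iii) If $\theta>2/q$, choose $a$ with $d+2-\theta q<a<d$. Summing over dyadic shells shows that
\[
\|f\|_X^q\quad\text{is comparable to}\quad\sup_{r,t_0,x_0}r^{\theta q-d-2+a}\int|f|^q(r+|t-t_0|^{1/2}+|x-x_0|)^{-a}.
\]
By Remark \ref{rem} (ii), part (i), and Theorem \ref{thm:suff}, estimate \eqref{eq:MR} holds in $X$ for $A=A_0$. Theorem \ref{thm:nec} shows that $X$ is admissible.

If $\theta\le2/q$, then $L_\infty(\R^d_T)$ embeds in $X$. Let $\phi_n$ be the indicator of $\{1<|x|<n,\ |x'|<x_1/2\}$, where $x'=(x_2,\dots,x_d)$. Then $|D_{11}\Delta^{-1}\phi_n|\ge c\log n-N$ on $B_{1/2}$, so \eqref{eq:Riesz} fails. Hence \eqref{eq:MR} fails for $A_0$, and $X$ is not admissible by Theorem \ref{thm:suff}.
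\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:max}}\label{app}

By parabolic scaling let $T=1$. It suffices to bound $\cM^-$ on $X$. The bound for $\cM^+$ on $X'$ then follows by transposition and time reversal.

Fix an integer $l\ge0$. Consider the grid of flat boxes $R=I\times C$, where $I$ is a $4$-adic interval of length $4^{-n}$ and $C$ is a dyadic cube of side $2^{l-n}$. Put $r(R)=2^{-n}$, and measure distances by $\max(|t-s|^{1/2},2^{-l}|x-y|_\infty)$. After a dilation in $x$ this geometry is independent of $l$, and so are all constants below.

Write $R+(\kappa,e)$ for the translate of $R$ by $(\kappa4^{-n},2^{l-n}e)$, where $\kappa\in\mathbb Z$ and $e\in\mathbb Z^d$. Replacing $C$ by $9C$ and composing at most $16$ of the given operators, we see that
\begin{equation}\label{eq:fam}
\{P_{R,R+(\kappa,e)}:\ 2\le\kappa\le32,\ |e|_\infty\le4,\ \text{both boxes in }\R^d_1\}
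\end{equation}
is $\ell_q$-bounded on $X$. In Steps 1 and 2, fix $2\le\kappa\le7$ and $|e|_\infty\le1$, write $R^+=R+(\kappa,e)$, and use only boxes with $R,R^+\subset\R^d_1$.

\medskip\noindent\emph{Step 1: small sets.} We claim that there is $\gamma>0$ such that the operators
\[
f\mapsto P_{R,R^+}(f1_E),\qquad E\subset R,\quad|E|\le\eta|R|,
\]
form an $\ell_q$-bounded family with bound $N\eta^\gamma$.

We estimate the transposes. Take finitely many $R_i$, $E^i$, and bounded $h_i\ge0$, normalized by $\|(\sum_ih_i^{q'})^{1/q'}\|_{X'}=1$. Put $a_i=\fint_{R_i^+}h_i$. For a family of sets $\Omega=(\Omega^i)$, let
\[
b(\Omega)=\Big\|\Big(\sum_ia_i^{q'}1_{\Omega^i\cap\R^d_1}\Big)^{1/q'}\Big\|_{X'} .
\]
We must show that $b(E)\le N\eta^\gamma$. Let $R^*$ be the union of the boxes of the next generation that touch $R$. Up to a null set, this is the neighborhood of $R$ of radius $r(R)/2$. Each such box in $\R^d_1$ and each child of $R^+$ form a pair as in \eqref{eq:fam}. Hence $b(R^*)\le N$.

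Let $M$ be the uncentered maximal operator over open balls of $\R^{d+1}$ for our distance. For each $i$, which we suppress, define
\[
\Omega_0=E,\qquad\Omega_k=\{M1_{\Omega_{k-1}}>c_0\},
\]
where $c_0=c_0(d)$ is small. These sets increase up to null sets, and $|\Omega_k|\le N_2^k\eta|R|$ with $N_2=N_2(d)>1$. Each point of $\Omega_k$ lies within distance $N(N_2^k\eta)^{1/(d+2)}r(R)$ of $\Omega_{k-1}$. Therefore $\Omega_k\subset R^*$ as long as $N_2^k\eta\le c_1(d)$. We consider only such $k$; if there is none, the claim is trivial.

For $k\ge1$, partition the open set $\Omega_k$ into the maximal grid boxes $W$ whose distance from $\Omega_k^c$ is at least $3r(W)$. This distance is at most $8r(W)$. Every point of $W'=W+(2,0)$ has distance between $r(W)$ and $11r(W)$ from $\Omega_k^c$. So the boxes $W'$ lie in $\Omega_k$ and have bounded overlap. A ball of radius $12r(W)$ contains $W'$ and meets $\Omega_k^c$, so $|W'\cap\Omega_{k-1}|\le|W'|/2$ if $c_0$ is small. If $W$ meets $\R^d_1$, then $W$ and $W'$ lie in $R^*\cap\{t\ge0\}$, and hence in $\R^d_1$ up to a null set. Thus, on $\R^d_1$,
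\[
1_{\Omega_k}\le2\sum_W1_W\fint_{W'}1_{\Omega_k\setminus\Omega_{k-1}} .
\]
Use this for $j<k\le j+n$. All these $\Omega_k$ contain $\Omega_j$, and the sets $\Omega_k\setminus\Omega_{k-1}$ are disjoint. Apply the transposes of \eqref{eq:fam} to the functions $a_i1_{W'\cap(\Omega_k\setminus\Omega_{k-1})}$, indexed by $i$, $k$, and $W$. We obtain
\[
n^{1/q'}b(\Omega_j)\le Nb(\Omega_{j+n}).
\]
Fix $n$ with $Nn^{-1/q'}\le1/2$ and iterate up to the largest allowed $k$. This gives $b(E)\le2^{-\lfloor k/n\rfloor}b(R^*)\le N\eta^\gamma$.

\medskip\noindent\emph{Step 2: a maximal operator with time lag.} We show that $f\mapsto\sup_R1_{R^+}\fint_R|f|$ is bounded on $X$. By the Fatou property we may take $f\ge0$ bounded and restrict the supremum to finitely many boxes. Among those with $2^k<\fint_Rf\le2^{k+1}$, let $\mathcal S_k$ consist of the boxes $R$ for which $R^+$ is maximal. The corresponding $R^+$ are disjoint.

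For $R\in\mathcal S_k$ let $n_R=\sum1_W$, where the sum runs over $W\in\mathcal S_k$ with $W\subset R$. The boxes $W^+$ are disjoint and lie within distance $3r(R)$ of $R$. Hence
\[
\int_Rfn_R\le2^{k+1}\sum|W^+|\le2^{k+1}N_3|R| .
\]
As in \cite{Om}, put $Z_R=R\cap\{n_R\le8N_3\}$. Then $\int_{R\setminus Z_R}f\le2^{k-2}|R|$. Also $\sum_{R\in\mathcal S_k}1_{Z_R}\le8N_3$, as one sees from the largest $R$ whose $Z_R$ contains a given point. For $i\ge-2$ let
\[
E_{R,i}=Z_R\cap\{2^{k+i}<f\le2^{k+i+1}\}.
\]
Then
\[
|E_{R,i}|\le2^{1-i}|R|,\qquad2^{k-1}\le\sum_{i\ge-2}\fint_Rf1_{E_{R,i}},\qquad\sum_k\sum_{R\in\mathcal S_k}1_{E_{R,i}}\le8N_3 .
\]
Consequently,
\[
\sup_R1_{R^+}\fint_Rf\le4\sum_{i\ge-2}\Big(\sum_k\sum_{R\in\mathcal S_k}\big(P_{R,R^+}(f1_{E_{R,i}})\big)^q\Big)^{1/q}.
\]
By Step 1, the norm of the right-hand side is at most $N\sum_i2^{-\gamma i}\|f\|_X$.

\medskip\noindent\emph{Step 3: removal of the lag.} Let $M^{(l)}$ be the maximum of the operators of Step 2 over all $(\kappa,e)$. It is bounded on $X$ uniformly in $l$. Let $f$ be bounded. A cube containing $x$ is covered by $3^d$ neighboring dyadic cubes of comparable size. So Lebesgue's differentiation theorem in $t$ gives $M_xf\le N\liminf_{l\to\infty}M^{(l)}f$ a.e. By the Fatou property, $M_x$ is bounded on $X$.

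Finally, let $x\in C$ and $\tau\le\ell(C)^2$, and let $I_n$ be the $4$-adic interval of length $4^{-n}$ containing $t$. The set $(t-\tau,t)\cap(0,1)$ is covered by the intervals $I_n-\kappa4^{-n}\subset(0,1)$ with $2\le\kappa\le7$ and $4^{-n}\le\tau$. Indeed, for $s<t$ take the first generation in which the intervals containing $s$ and $t$ are neither equal nor adjacent. For these $n$, the dyadic cube of side $2^{-n}$ containing $x$ lies in $3C$. On this cube, $M_xf(s,\cdot)\ge3^{-d}\fint_C|f(s,\cdot)|$. Therefore
\[
\fint_{(t-\tau,t)\times C}|f|\le\frac N\tau\sum_{4^{-n}\le\tau}4^{-n}M^{(0)}(M_xf)(t,x)\le NM^{(0)}(M_xf)(t,x).
\]
Hence $\cM^-$ is bounded on $X$. \qed

\begin{thebibliography}{99}
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.
\bibitem{BP} D. Bothe and J. Pr\"uss, \emph{$L_p$-theory for a class of non-Newtonian fluids}, SIAM J. Math. Anal. \textbf{39} (2007).
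\bibitem{BDS} M. Bul\'{\i}\v{c}ek, L. Diening, and S. Schwarzacher, \emph{Existence, uniqueness and optimal regularity results for very weak solutions to nonlinear elliptic systems}, Anal. PDE \textbf{9} (2016).
\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, 2011.
\bibitem{DK} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018).
\bibitem{DKP} H. Dong, D. Kim, and T. Phan, \emph{Boundary Lebesgue mixed-norm estimates for non-stationary Stokes systems with VMO coefficients}, arXiv:1910.00380.
\bibitem{DKw} H. Dong and H. Kwon, \emph{Interior and boundary mixed norm derivative estimates for nonstationary Stokes equations}, arXiv preprint, August 2023.
\bibitem{DP} H. Dong and T. Phan, \emph{Mixed-norm $L_p$-estimates for non-stationary Stokes systems with singular VMO coefficients and applications}, arXiv:1805.04143.
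\bibitem{DLW} R. Dong, D. Li, and L. Wang, \emph{Interior $L_p$ regularity for Stokes systems}, arXiv:2212.13698.
\bibitem{FLM} B. Foster, K. Li, and H. Martikainen, \emph{Flag multiresolutions: T1, paraproducts and commutators}, arXiv:2609.38092.
\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. \textbf{93} (1990).
\bibitem{Fr} A. Fr\"ohlich, \emph{The Stokes operator in weighted $L^q$-spaces II: weighted resolvent estimates and maximal $L^p$-regularity}, Math. Ann. \textbf{339} (2007).
\bibitem{GV} C. Gallarati and M. Veraar, \emph{Maximal regularity for non-autonomous equations with measurable dependence on time}, arXiv:1410.6394.
\bibitem{GS} Y. Giga and H. Sohr, \emph{Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains}, J. Funct. Anal. \textbf{102} (1991).
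\bibitem{KS} J. Kinnunen and O. Saari, \emph{Parabolic weighted norm inequalities and partial differential equations}, Anal. PDE \textbf{9} (2016); arXiv:1410.1396.
\bibitem{Kr07} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations \textbf{32} (2007).
\bibitem{Kr08} N. V. Krylov, \emph{Lectures on elliptic and parabolic equations in Sobolev spaces}, Amer. Math. Soc., 2008.
\bibitem{Ku} D. S. Kurtz, \emph{Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{259} (1980).
\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.
\bibitem{Ni} Z. Nieraeth, \emph{The Muckenhoupt condition}, arXiv:2405.20907.
\bibitem{Om} S. Ombrosi, \emph{Weak weighted inequalities for a dyadic one-sided maximal function in $\R^n$}, Proc. Amer. Math. Soc. \textbf{133} (2005).
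\bibitem{Ru14} D. V. Rutsky, \emph{$A_1$-regularity and boundedness of Calder\'on--Zygmund operators}, arXiv:1304.3264.
\bibitem{Ru18} D. V. Rutsky, \emph{$A_1$-regularity and boundedness of Riesz transforms in Banach lattices of measurable functions}, J. Math. Sci. \textbf{229} (2018).
\bibitem{Sa} E. Sawyer, \emph{Weighted inequalities for the one-sided Hardy--Littlewood maximal functions}, Trans. Amer. Math. Soc. \textbf{297} (1986).
\bibitem{So} V. A. Solonnikov, \emph{$L_p$-estimates for solutions to the initial boundary-value problem for the generalized Stokes system in a bounded domain}, J. Math. Sci. \textbf{105} (2001).
\bibitem{St} E. M. Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton Univ. Press, 1970.
\bibitem{Wu} X. Wu, \emph{Weighted norm inequalities for flag singular integrals on homogeneous groups}, Taiwanese J. Math. \textbf{18} (2014).
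\bibitem{Za} A. C. Zaanen, \emph{Integration}, North-Holland, 1967.
\end{thebibliography}

\end{document}
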